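\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bF}{\overline F}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An integral test for Karlin's occupancy scheme with arbitrary probabilities, and for other sums of independent indicators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_1,T_2,\ldots$ be independent positive random variables which increase in the likelihood ratio order, and let $N(t)$ be the number of those not exceeding $t$. We prove an integral test of Kolmogorov--Erd\H{o}s type which determines the upper and lower classes of $N$. Nothing is assumed about the growth or regularity of the mean and the variance, and a single formula covers both Gaussian and non-Gaussian fluctuations. The test applies to the number of Ginibre points in a disk. It also applies to the number of boxes with at least $l$ balls in Karlin's occupancy scheme with arbitrary probabilities, hence in every generation of every nested Karlin's scheme.

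In Karlin's scheme the law of the iterated logarithm holds as soon as the variance grows faster than $\log\log t$, and the same is true for boxes with exactly $l$ balls. Earlier results required regular variation. If the variance is at least of order $(\log\log t)^3$, then Kolmogorov's test for Brownian motion applies verbatim to the boxes with at least $l$ balls. The results are proved for both Poisson and fixed numbers of balls. In the latter case the divergence half of the test, and only it, uses a tail condition, which is much weaker than finite entropy.
\end{abstract}

\noindent Key words: Ginibre point process; independent indicators; infinite occupancy; integral test; law of the iterated logarithm

\noindent 2020 Mathematics Subject Classification: Primary: 60F15, 60F20. Secondary: 60C05, 60G55

\section{Introduction}

\subsection{Definition of the model}

Fix probabilities $p_1\ge p_2\ge\ldots>0$ with $\sum_j p_j=1$. In \emph{Karlin's occupancy scheme} \cite{Karlin,GHP} balls are thrown one after another, independently, and each lands in box $j$ with probability $p_j$. For $l\in\N$, let $\cK_n(l)$ and $\cK^*_n(l)$ be the numbers of boxes which hold at least $l$ and exactly $l$ of the first $n$ balls. This is the \emph{deterministic version} of the scheme. In the \emph{Poissonized version} the balls arrive at the jump times of an independent unit rate Poisson process $\pi$, and the counts at time $t$ are
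\[
K_t(l):=\cK_{\pi(t)}(l),\qquad K^*_t(l):=\cK^*_{\pi(t)}(l).
\]
The $i$th generation of the \emph{nested} scheme of \cite{IKK,IK22} is Karlin's scheme with the probabilities $p_{j_1}\cdots p_{j_i}$.

The central limit theorem for these counts only needs the variance to diverge. Their almost sure (a.s.) fluctuations, in contrast, have been determined only under regular variation of $\rho(t):=\#\{j:p_j\ge 1/t\}$, only in some of those cases, and only to first order. Our aim is to determine the a.s.\ fluctuations of $K_t(l)$ for every $(p_j)$, with the precision of an integral test.

We work in a more general setting. Let $T_1,T_2,\ldots$ be independent random variables in $(0,\infty)$ with distribution functions $F_j$, and write $\bF_j:=1-F_j$. Put
\[
N(t):=\sum_{j\ge1}\ind_{\{T_j\le t\}},\qquad b(t):=\E N(t),\qquad a(t):=\Var N(t),\qquad t>0.
\]
We impose two assumptions.
\begin{itemize}
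\item[(A1)] Each $F_j$ is continuous and strictly increasing on $(0,\infty)$, and $b(t)<\infty$ for all $t$.
\item[(A2)] For $0<s<t$, the ratio $F_j(s)/F_j(t)$ is nonincreasing in $j$, and the ratio $\bF_j(t)/\bF_j(s)$ is nondecreasing in $j$.
\end{itemize}
Assumption (A2) holds if the $T_j$ have positive densities $f_j$ and each $f_{j+1}/f_j$ is nondecreasing \cite[Theorem 1.C.1]{SS}. In the Poissonized Karlin scheme, let $T_j$ be the time at which box $j$ receives its $l$th ball. These times are independent, with densities proportional to $t^{l-1}\eee^{-p_jt}$. Hence $N(t)=K_t(l)$ satisfies (A1) and (A2) for every $(p_j)$ and every $l$.

\subsection{Main results}

\subsubsection{Sums of independent indicators}

Without regularity the tails of $N(t)$ have no fixed shape. We therefore measure a deviation by its probability. Put
\[
G^+_t(k):=\P\{N(t)\ge k\},\qquad G^-_t(k):=\P\{N(t)\le k\},\qquad P^\pm(t):=G_t^\pm(N(t)).
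\]
Thus $P^+(t)\le\varepsilon$ means that $N(t)$ has reached its upper $\varepsilon$-quantile. The abbreviation i.o.\ stands for `on an unbounded set of times'. Each statement containing $\pm$ is asserted for both signs.

\begin{thm}\label{main}
Assume (A1) and (A2). Let $\varepsilon:(0,\infty)\to(0,1/\eee]$ be nonincreasing, and put
\[
I(\varepsilon):=\int_1^\infty\frac{\varepsilon(t)\log(1/\varepsilon(t))}{a(t)+\log(1/\varepsilon(t))}\,\dd b(t).
\]
Then
\[
\P\{P^\pm(t)\le\varepsilon(t)\ \text{i.o.}\}=\begin{cases}0,& I(\varepsilon)<\infty,\\ 1,& I(\varepsilon)=\infty.\end{cases}
\]
\end{thm}

The criterion is the same for the two tails, although the tails themselves can be of quite different shapes. To state its consequences, define the \emph{clock}
\[
\tau(t):=\int_0^t\frac{\dd b(u)}{1+a(u)}.
\]
Since $a\le b$, we have $\tau(t)\ge\log(1+b(t))\to\infty$.

\begin{cor}\label{gen}
Assume (A1) and (A2).

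\noindent (a) Without further assumptions,
\[
\limsup_{t\to\infty}\frac{\log(1/P^\pm(t))}{\log\tau(t)}=1\quad\text{a.s.}
\]
(b) If $a(t)/\log\tau(t)\to\infty$, then
\[
\limsup_{t\to\infty}\frac{\pm(N(t)-b(t))}{(2a(t)\log\tau(t))^{1/2}}=1\quad\text{a.s.}
\]
(c) Let $(\log\tau(t))^3=O(a(t))$, and let $\varphi\ge1$ be nondecreasing. Then the probability that $\pm(N(t)-b(t))>\varphi(t)a(t)^{1/2}$ i.o.\ is $0$ or $1$ according as
\[
\int_1^\infty\varphi(t)\eee^{-\varphi(t)^2/2}\,\frac{\dd b(t)}{a(t)}
\]
converges or diverges.
\end{cor}

\subsubsection{Karlin's occupancy scheme}

Fix any $(p_j)$ and any $l\in\N$. Let $a$, $b$, $\tau$, $G^\pm$ and $I$ correspond to $N(t)=K_t(l)$. Theorem \ref{main} settles the Poissonized version. For the deterministic version we keep the Poissonized means, variances and tails as the yardstick, and put $\cP^\pm_n:=G_n^\pm(\cK_n(l))$.

\begin{thm}\label{det}
(a) For every $(p_j)$, $\limsup_{n\to\infty}\log(1/\cP_n^\pm)/\log\tau(n)=1$ a.s.

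\noindent (b) Let $\varepsilon$ be as in Theorem \ref{main}. If $I(\varepsilon)<\infty$, then $\P\{\cP_n^\pm\le\varepsilon(n)\ \text{i.o.}\}=0$. If $I(\varepsilon)=\infty$ and
\begin{equation}\label{tail}
\sum_{j:\,p_j\le1/t}p_j=O\Big(\frac1{\log\log t}\Big),\qquad t\to\infty,
\end{equation}
then this probability is $1$.
\end{thm}

Condition \eqref{tail} holds if $\sum_jp_j\log\log(\eee/p_j)<\infty$, in particular for every distribution of finite entropy.

When the variance is not too small, the probabilities $(p_j)$ disappear from the answer.

\begin{cor}\label{karlin}
(a) If $a(t)/\log\log t\to\infty$, then
\[
\limsup_{t\to\infty}\frac{\pm(K_t(l)-b(t))}{(2a(t)\log\log t)^{1/2}}=\limsup_{n\to\infty}\frac{\pm(\cK_n(l)-b(n))}{(2a(n)\log\log n)^{1/2}}=1\quad\text{a.s.}
\]
(b) Let $(\log\log t)^3=O(a(t))$, and let $\varphi\ge1$ be nondecreasing. Then the probability that $\pm(K_t(l)-b(t))>\varphi(t)a(t)^{1/2}$ i.o.\ is $0$ or $1$ according as
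\[
\int_1^\infty\varphi(t)\eee^{-\varphi(t)^2/2}\,\frac{\dd t}t
\]
converges or diverges. The same is true for $\cK_n(l)$, provided that \eqref{tail} holds in the divergent case.
\end{cor}

The integral in (b) is the one in Kolmogorov's test for Brownian motion. The counts $K^*_t(l)$ are not monotone in $t$, so Theorem \ref{main} does not cover them. For these we prove the first-order law, again without regularity.

\begin{thm}\label{exact}
Put $b^*(t):=\E K^*_t(l)$ and $a^*(t):=\Var K_t^*(l)$. If $a^*(t)/\log\log t\to\infty$, then
\[
\limsup_{t\to\infty}\frac{\pm(K^*_t(l)-b^*(t))}{(2a^*(t)\log\log t)^{1/2}}=\limsup_{n\to\infty}\frac{\pm(\cK^*_n(l)-b^*(n))}{(2a^*(n)\log\log n)^{1/2}}=1\quad\text{a.s.}
\]
\end{thm}

\begin{rem}
We leave two questions open: an integral test for $K^*_t(l)$, and the correct form of the divergence half in the deterministic version when \eqref{tail} fails.
\end{rem}

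\subsubsection{Examples}

\noindent{\sc Nested schemes.} All the results hold in each generation of any nested Karlin's scheme. Under the Weibull-like assumption of \cite{IK22}, with parameters $\beta$ and $\ell$, the variances of both counts in generation $i$ are asymptotic to constant multiples of $(\log t)^{i\beta+i-1}(\ell(\log t))^i$. Also $\sum_jp_j^{1/2}<\infty$, which gives \eqref{tail} in every generation. Hence Corollary \ref{karlin} and Theorem \ref{exact} apply in full whenever $i\ge2$ or $\beta>0$. Theorems \ref{main} and \ref{det} cover the counts of boxes with at least $l$ balls in the remaining case.

\smallskip
\noindent{\sc Geometric probabilities.} Let $p_j=(1-q)q^{j-1}$ with $q\in(0,1)$. The variance is then bounded, and $\cK_n(1)-b(n)$ has no limit distribution \cite{Dutko}. Theorem \ref{det}(a) gives, a.s.,
\begin{equation}\label{geom}
\limsup_{n\to\infty}\frac{\cK_n(1)-\log_{1/q}n}{(\log\log n)^{1/2}}=\Big(\frac2{\log(1/q)}\Big)^{1/2},\qquad
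\liminf_{n\to\infty}\frac{\cK_n(1)-\log_{1/q}n}{\log\log\log n}=-\frac1{\log(1/q)}.
\end{equation}
The details are in Section \ref{sec:cor}. In particular, the growth condition in Corollary \ref{karlin}(a) cannot be dropped.

\smallskip
\noindent{\sc The Ginibre point process.} Let $N(t)$ be the number of points of the infinite Ginibre process in the centered disk of radius $t^{1/2}$. By Kostlan's theorem \cite[Section 4.7]{HKPV}, the process $N$ has the law described above, with $T_j$ gamma distributed of shape $j$. Here $f_{j+1}(t)/f_j(t)=t/j$, $b(t)=t$ and $a(t)\sim(t/\pi)^{1/2}$, see \cite{BIK}. By Corollary \ref{gen}(c), $\pm(N(t)-t)>\varphi(t)a(t)^{1/2}$ i.o.\ if, and only if,
\[
\int_1^\infty\varphi(t)\eee^{-\varphi(t)^2/2}t^{-1/2}\,\dd t=\infty.
\]

\subsubsection{A short survey of earlier work}

For arbitrary probabilities, Dutko \cite{Dutko} proved the central limit theorem for the number of occupied boxes. Hwang and Janson \cite{HJ} proved the local limit theorem, and Barbour and Gnedin \cite{BG} obtained the joint normal approximation of the small counts. Functional limit theorems under regular variation or de Haan's condition can be found in \cite{CK,DW,IKK,IK22}.

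The closest work is that of Buraczewski, Iksanov and Kotelnikova \cite{BIK}. They prove a law of the iterated or single logarithm for sums of independent monotone indicators. Their theorem does not assume (A2). It requires instead an asymptotically monotone variance, a polynomial bound on the mean in terms of the variance, and a separation condition. They apply it to the Ginibre process, and to $K_t(l)$ and $\cK_n(l)$ in two situations:
\begin{itemize}
\item $\rho$ is regularly varying of index $\alpha\in(0,1]$;
\item $\rho$ belongs to de Haan's class $\Pi$, with an auxiliary function of one of two prescribed forms.
\end{itemize}
For $\alpha=l=1$ they obtain in general only the upper bound, and they single out slowly varying $\rho\notin\Pi$ as a difficult case. Corollary \ref{karlin}(a) contains these results on Karlin's scheme, because the three normalizations used there are all asymptotic to $(2a(t)\log\log t)^{1/2}$. It also supplies the missing lower bound for $\alpha=l=1$. Slowly varying $\rho$ is covered without exception by Theorems \ref{main} and \ref{det}. Iksanov and Kotelnikova \cite{IK24} extended the method of \cite{BIK} to $K_t^*(l)$ and $\cK_n^*(l)$ under assumptions of the same type. First-order laws for decoupled renewal processes appear in \cite{DFI}. We know of no earlier integral test for Karlin's scheme, even for $p_j$ proportional to $j^{-2}$, or for the Ginibre counts.

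Integral tests for random walks go back to Kolmogorov, Erd\H{o}s \cite{Erdos} and Feller \cite{Feller2}, and the exponent $3$ in Corollary \ref{gen}(c) has the same origin as in \cite{Feller2}. We follow the classical plan, which combines a maximal inequality with a second moment estimate. The difficulty is that both are needed up to absolute constants, in a range where no approximation of the tails is available. Two ingredients make this possible. First, (A2) forces the correlations of $N$ to be dominated by those of an Ornstein--Uhlenbeck process run with the clock $\tau$ (Lemma \ref{corr}). Second, for monotone functionals, conditioning on a tail event can be replaced by an exponential tilt at the cost of a factor $2$ (Lemma \ref{compare}). The latter is a variant of the familiar comparison between fixed and Poisson numbers of balls \cite[Section 5.4]{MU}, and it rests on Efron's theorem \cite{Efron}.

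Section \ref{sec:aux} collects the auxiliary estimates, and Section \ref{sec:proofs} derives the main results from them.

\section{Auxiliary results}\label{sec:aux}

In Sections \ref{sec:red}--\ref{sec:two} and \ref{sec:main}, $c$ and $C$ are positive absolute constants which may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. The parameters $L$ and $L'$ there are at least $L_0$, a sufficiently large absolute constant. Elsewhere the constants may depend on the model and on the boundary.

\subsection{Two reductions and some classical facts}\label{sec:red}

By (A1), $b$ is an increasing homeomorphism of $(0,\infty)$. The assumptions and the claim of Theorem \ref{main} are invariant under such time changes. In Sections \ref{sec:red}--\ref{sec:two} and \ref{sec:main} we therefore assume that
\[
b(t)=t.
\]
Then the $F_j$ are Lipschitz, $\sum_jF_j'=1$ almost everywhere, and
\begin{equation}\label{lip}
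|a(t)-a(s)|\le|t-s|.
\end{equation}

To treat both tails at once, we use two systems.
\begin{itemize}
\item The \emph{direct system} is the given one. Its times are the positive reals, and its \emph{levels} are the positive integers.
\item The \emph{mirror system} consists of the variables $-T_j$, listed in reverse order, and of the process $t\mapsto-N(-t)$. Its times are the negative reals, and its levels are the negative integers.
\end{itemize}
We keep the letters $T_j$, $F_j$, $N$, $a$ for either system. In both of them $\E N(t)=t$, $a(t)\le|t|$, the increments of $N$ count the $T_j$ in an interval, and \eqref{lip} holds. In the order of the system, (A2) holds and $F_j(t)$ is nonincreasing in $j$. Lower tails of the direct system are upper tails of the mirror system. So it suffices to study upper tails, and all the statements up to the end of Section \ref{sec:two} refer to either system.

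Let $Z$ be a sum of independent indicators with finite mean, or the negative of such a sum, and let $\sigma^2:=\Var Z$. Denote by $\Psi$ the standard normal tail. The following facts are usually stated for finite sums, and they extend to infinite ones by approximation.
\begin{itemize}
\item[(F1)] (Bernstein) $\P\{Z-\E Z\ge x\}\le\exp(-x^2/(2\sigma^2+2x/3))$ for $x>0$. In particular, $\P\{Z-\E Z\ge(2\sigma^2L)^{1/2}+L\}<\eee^{-L}$. This also holds for summands with values in $[0,1]$.
\item[(F2)] The sequence $k\mapsto\P\{Z\ge k\}$ is log-concave, and $\P\{Z\ge\lfloor\E Z\rfloor\}\ge1/2$, see \cite{JS}.
\item[(F3)] (Feller \cite[Theorem 1]{Feller1}) For $1\le x\le c\sigma$,
\[
\big|\log\big(\P\{Z-\E Z\ge x\sigma\}/\Psi(x)\big)\big|\le Cx^3/\sigma,
\]
and the same holds with a strict inequality inside the probability.
\item[(F4)] (Efron \cite{Efron}) The conditional expectation of a nondecreasing function of independent indicators, given their sum, is a nondecreasing function of the sum.
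\end{itemize}

For times $u\le v$ and a level $k$, put
\[
\dist(u,v)=\dist(v,u):=\int_u^v\frac{\dd x}{1+a(x)},\qquad w_L(u):=\frac L{L+a(u)},\qquad m_L(k):=1+\Big\lfloor\frac{a(k)}L\Big\rfloor.
\]
We call $[k,k+m_L(k))$ the \emph{block} of $k$. It is contained in the time set of the system.

\begin{lemma}\label{elem}
(a) If $0\le u-t\le(2a(t)L)^{1/2}+2L$, then $L+a(u)\asymp L+a(t)$ and $\dist(t,u)\le CL$.

\noindent (b) The integral of $w_L$ over any block is $\asymp1$, and $\int_u^vw_L(x)\dd x\le L\dist(u,v)$.
\end{lemma}
\begin{proof}
(a) We have $u-t\le a(t)/2+3L$. By \eqref{lip}, $(L+a(t))/7\le L+a(x)\le4(L+a(t))$ for $x\in[t,u]$. Since $1+a(x)\ge(L+a(x))/L$, we obtain $\dist(t,u)\le21L$.

(b) We have $(L+a(k))/(2L)\le m_L(k)\le(L+a(k))/L$. By \eqref{lip}, $L+a\asymp L+a(k)$ on the block, which gives the first claim. The second follows from $w_L\le L/(1+a)$.
\end{proof}

\subsection{Correlations and oscillations}

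\begin{lemma}\label{corr}
For all $s<t$,
\[
\Cov(N(s),N(t))=\sum_jF_j(s)\bF_j(t)\le(a(s)a(t))^{1/2}\eee^{-\dist(s,t)/2}.
\]
\end{lemma}
\begin{proof}
By symmetry it suffices to consider the direct system. Fix $s$ and denote the covariance by $R(t)$. For almost every $t>s$ put
\[
\omega_j:=\frac{F_j(t)\bF_j(t)}{a(t)},\qquad u_j:=\frac{F_j(s)}{F_j(t)},\qquad r_j:=\frac{F_j'(t)}{\bF_j(t)}.
\]
The $\omega_j$ sum to $1$. By (A2), both $(u_j)$ and $(r_j)$ are nonincreasing. Chebyshev's association inequality yields
\[
-\frac{R'(t)}{R(t)}=\frac{\sum_j\omega_ju_jr_j}{\sum_j\omega_ju_j}\ge\sum_j\omega_jr_j=\frac{\sum_jF_j(t)F_j'(t)}{a(t)}=\frac{1-a'(t)}{2a(t)}.
\]
Integrate over $[s,t]$ and use $R(s)=a(s)$.
\end{proof}

The proof of the next lemma uses Le Cam's Poissonization argument \cite[Section 3.5]{VW}. It does not depend on the normalization of time.

\begin{lemma}\label{osc}
Let $s<t$, $\mu:=\E(N(t)-N(s))$ and
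\[
D^*:=\sup_{s\le u\le t}|N(u)-N(s)-\E(N(u)-N(s))|.
\]
Then $\P\{D^*\ge x\}\le8\exp(-\min(x^2/(16\mu),x/4))$ for $x\ge0$.
\end{lemma}
\begin{proof}
For each $j$, take an i.i.d.\ sequence whose first term is $T_j$, and keep an independent Poisson number of its initial terms, of mean $1$. Do this independently for different $j$. The retained points form a Poisson process with the same mean measure as $(T_j)$. Let $M(u)$ be its centered count on $(s,u]$. Then
\[
\E\big(M(u)\,|\,(T_j)\big)=(1-\eee^{-1})\big(N(u)-N(s)-\E(N(u)-N(s))\big).
\]
For $0\le\lambda\le1$, the inequalities of Jensen and Doob give
\[
\E\eee^{\lambda D^*/2}\le\E\sup_{s\le u\le t}\eee^{\lambda|M(u)|}\le4\E\eee^{\lambda M(t)}+4\E\eee^{-\lambda M(t)}\le8\eee^{\lambda^2\mu}.
\]
Apply Markov's inequality with $\lambda=\min(1,x/(4\mu))$.
\end{proof}

\subsection{Tail events and exponential tilts}

For a level $k$, the function $t\mapsto\P\{N(t)\ge k\}$ increases continuously and strictly from $0$ to $1$. Let $t(k,L)$ be the time at which it equals $\eee^{-L}$, and put
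\[
A(k,L):=\{N(t(k,L))\ge k\}.
\]
In this section we write $t=t(k,L)$, $A=A(k,L)$, $m=m_L(k)$ and $G(x)=\P\{N(t)\ge x\}$.

Tilting $\P$ by the density $\eee^{\theta N(t)}/\E\eee^{\theta N(t)}$, with $\theta>0$, multiplies the odds of $A$ by at least $\eee^\theta$. Hence there is $\theta\in(0,L]$ for which the tilted probability of $A$ is exactly $1/2$. We fix this $\theta$. Denote the density by $Q$ and the tilted measure by $\widehat\P$, and put $\vartheta:=1-\eee^{-\theta}$. Under $\widehat\P$ the $T_j$ remain independent, and
\[
q_j:=\widehat\P\{T_j\le t\}=\frac{\eee^\theta F_j(t)}{Z_j},\qquad Z_j:=\eee^\theta F_j(t)+\bF_j(t)\in[1,\eee^\theta].
\]

\begin{lemma}\label{one}
(a) We have $0<k-t\le(2a(t)L)^{1/2}+L$. Consequently, $L+a(t)\asymp Lm$, $k-t+1\le CLm^{1/2}$ and $\dist(t,k)\le CL$.

\noindent (b) We have $\vartheta\asymp m^{-1/2}$ and $\sum_j\vartheta^2q_j\bF_j(t)\le CL$.

\noindent (c) For integers $y\ge0$,
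\[
G(k+y)\le\eee^{-L-cy/\sqrt m},\qquad G(k-y)\ge\min\big(1/2,\eee^{-L+cy/\sqrt m}\big).
\]
(d) If $m$ exceeds an absolute constant, then $G(k-y)\le\eee^{-L+Cy/\sqrt m}$ for integers $y\ge0$.
\end{lemma}
\begin{proof}
Part (a) follows from (F1), (F2) and Lemma \ref{elem}(a). Note that $a(t)\asymp Lm$ once $m$ exceeds an absolute constant.

(b) Since $\widehat\P\{N(t)\ge k+1\}<1/2$, (F2) gives $\widehat\E N(t)<k+1$. Hence
\begin{equation}\label{shift}
\sum_j\vartheta q_j\bF_j(t)=\sum_j(q_j-F_j(t))=\widehat\E N(t)-t\le CLm^{1/2}.
\end{equation}
As $q_j\ge F_j(t)$, the left-hand side is at least $\vartheta a(t)$. This gives $\vartheta\le Cm^{-1/2}$ for large $m$, and the bound is trivial for bounded $m$. Multiplying \eqref{shift} by $\vartheta$ gives the second claim. For the lower bound on $\vartheta$, the Cauchy--Schwarz inequality yields
\[
\frac{\eee^L}4\le\E Q^2=\prod_j\Big(1+\frac{(\eee^\theta-1)^2F_j(t)\bF_j(t)}{Z_j^2}\Big)\le\exp\big((\eee^\theta-1)^2a(t)\big).
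\]
Thus $\eee^\theta-1\ge cm^{-1/2}$, and so $\vartheta\ge cm^{-1/2}$.

(c) By (F2), $-\log G$ is convex on the integers and is at most $\log2$ at $\lfloor t\rfloor$. It equals $L$ at $k$. By (a), the chord between these two points has slope at least $cm^{-1/2}$. Both bounds follow from convexity and monotonicity.

(d) Put $k_1:=k+\lceil(a(t)L)^{1/2}\rceil$. For large $m$, part (a) gives $L^{1/2}\le(k_1-t)a(t)^{-1/2}\le4L^{1/2}$. Then (F3) applies and shows that $-\log G(k_1)\le CL$. So the chord of $-\log G$ between $k$ and $k_1$ has slope at most $Cm^{-1/2}$. By convexity, the slopes to the left of $k$ are no larger.
\end{proof}

Put $O_t:=\{j:T_j\le t\}$. Monotonicity in $O_t$ refers to inclusion.

\begin{lemma}\label{compare}
Let $Y\ge0$ be a random variable such that $\E(Y|O_t)$ is a monotone function of $O_t$. Then $\E(Y|A)\le2\widehat\E Y$. If the function is nondecreasing, then also $\E(Y|N(t)\ge k-y)\le2\widehat\E Y$ for all $y\ge0$.
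\end{lemma}
\begin{proof}
The function $h(n):=\E(Y|N(t)=n)$ is the same under $\P$ and $\widehat\P$. By (F4), it is monotone in the same direction as $\E(Y|O_t)$.

Suppose that $h$ is nondecreasing. The tilt makes the conditional law of $N(t)$ given $A$ stochastically larger. Therefore
\[
\E(Y|N(t)\ge k-y)\le\E(Y|A)\le\widehat\E(Y|A)\le2\widehat\E Y.
\]
If $h$ is nonincreasing, then $\E(Y|A)\le h(k)\le\widehat\E(Y|A^c)\le2\widehat\E Y$.
\end{proof}

The lemma will be combined with two observations, for $s<t$. Both follow because, given $O_s$ or $O_t$, the $T_j$ are independent and each is conditioned to lie on a prescribed side of that time.
\begin{itemize}
\item[(M1)] Given $O_s$, the variable $N(t)$ is stochastically nondecreasing in $O_s$. The process $(N(u)-N(s))_{u\ge s}$ is stochastically nonincreasing in $O_s$.
\item[(M2)] Given $O_t$, each of $N(s)$ and $N(t)-N(s)$ is stochastically nondecreasing in $O_t$.
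\end{itemize}

\subsection{Unions and intersections of tail events}\label{sec:two}

The next two propositions are the core of the proof. The first says that the tail events within a block behave as a single event. The second says that tail events in different blocks are almost disjoint, or almost independent.

\begin{assertion}\label{max}
For each level $k$,
\[
\P\Big(\bigcup_{0\le d<m_L(k)}A(k+d,L)\Big)\le C\eee^{-L}.
\]
\end{assertion}
\begin{proof}
Put $m:=m_L(k)$, $s:=t(k,L)$ and $y:=\lceil m^{1/2}\rceil$. Let $G$, $\widehat\P$ and $\vartheta$ correspond to $A(k,L)$. For bounded $m$ the union bound suffices, so we may assume that $m$ exceeds any given absolute constant. The interval $[s,s+2m]$ then lies in the time set. Indeed, in the mirror system $s<k$ and $2m\le4|k|/L\le|k|$.

\smallskip
\noindent{\sc Step 1.} We find an absolute integer $M$ such that
\begin{equation}\label{bound}
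s\le t(k+d,L)\le s+d+My,\qquad0\le d<m.
\end{equation}
The first inequality is clear. By Lemma \ref{one}(c), there is an absolute integer $M_1$ with $G(k-M_1y)\ge4\eee^{-L}$. By Lemma \ref{one}(b), there is an absolute integer $M_2$ with $2m\vartheta\le M_2y$. Put $M:=M_1+M_2+3$, and let $m$ be so large that $My\le m$.

Put $u:=s+d+My\le s+2m$ and $\Delta:=N(u)-N(s)$. Under $\widehat\P$, the variable $\Delta$ is a sum of independent indicators. Its mean is at least $(1-\vartheta)(u-s)\ge d+(M_1+3)y$, and its variance is at most $u-s\le2y^2$. By Chebyshev's inequality, $\widehat\P\{\Delta<d+M_1y\}\le1/4$. Now (M1) and Lemma \ref{compare} give
\[
\P\{\Delta<d+M_1y\,|\,N(s)\ge k-M_1y\}\le1/2.
\]
Hence $\P\{N(u)\ge k+d\}\ge G(k-M_1y)/2>\eee^{-L}$, which proves \eqref{bound}.

\smallskip
\noindent{\sc Step 2.} Put $D:=\sup_{s\le u\le s+2m}(N(u)-N(s)-(u-s))\ge0$. By \eqref{bound}, the union in question is contained in $\{N(s)+D\ge k-My\}$. By (M1) and Harris' inequality, the events $\{D\ge x\}$ and $\{N(s)\ge x'\}$ are negatively correlated. Using Lemmas \ref{osc} and \ref{one}(d), we bound the probability of the union by
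\[
\sum_{r\ge0}\P\{D\ge ry\}\,G(k-(M+r+1)y)\le8\eee^{-L}\sum_{r\ge0}\exp\Big(-\min\Big(\frac{r^2}{32},\frac{ry}4\Big)+C(M+r+1)\Big).
\]
The last series is bounded by an absolute constant once $y\ge4(C+1)$.
\end{proof}

\begin{assertion}\label{pairs}
Let $A:=A(k,L)$ and $A':=A(k',L')$.

\noindent (a) If $\dist(t(k,L),t(k',L'))\ge4(L+L')$, then $\P(A\cap A')\le C\,\P(A)\P(A')$.

\noindent (b) If $L'=L$ and $k'>k$, then
\[
\P(A\cap A')\le C\eee^{-L}\big(\eee^{-c(k'-k)/m_L(k)}+\eee^{-cL}\big).
\]
\end{assertion}
\begin{proof}
Put $s:=t(k,L)$ and $t:=t(k',L')$. In (a) we may assume that $s<t$, and in (b) this is automatic. The symbols $\theta,\vartheta,Q,\widehat\P,q_j,Z_j$ refer to $A$ and to the time $s$. Their primed versions refer to $A'$ and to the time $t$.

We apply Lemma \ref{compare} twice, first to $\ind_{A'}$ using (M1), and then to $Q$ using (M2):
\[
\P(A\cap A')\le2\P(A)\,\E(Q\ind_{A'})=2\P(A)\P(A')\,\E(Q|A')\le4\P(A)\P(A')\,\E(QQ').
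\]
By independence, $\E(QQ')=\prod_j(1+\gamma_j)$, where
\[
\gamma_j:=\frac{(\eee^\theta-1)(\eee^{\theta'}-1)F_j(s)\bF_j(t)}{Z_jZ_j'}=\vartheta\vartheta'q_jq_j'\frac{\bF_j(t)}{F_j(t)}.
\]
Thus
\begin{equation}\label{key}
\P(A\cap A')\le4\P(A)\P(A')\exp\Big(\sum_j\gamma_j\Big).
\end{equation}

\smallskip
\noindent{\sc Proof of (a).} We have $\theta\le L$ and, by Lemma \ref{one}, $\vartheta^2a(s)\le CL$. The same holds for the primed quantities. By Lemma \ref{corr},
\[
\sum_j\gamma_j\le\eee^{L+L'}\vartheta\vartheta'\Cov(N(s),N(t))\le C\eee^{L+L'}(LL')^{1/2}\eee^{-\dist(s,t)/2}\le C.
\]

\smallskip
\noindent{\sc Proof of (b).} Put $d:=k'-k$, $m:=m_L(k)$, $\Delta:=N(t)-N(s)$ and $\delta_j:=F_j(t)-F_j(s)$. The probabilities of $\{s<T_j\le t\}$ under the two tilts are
\[
\alpha_j:=\frac{\delta_j}{\eee^\theta F_j(s)+\delta_j+\bF_j(t)},\qquad\beta_j:=\frac{\eee^{\theta'}\delta_j}{\eee^{\theta'}F_j(t)+\bF_j(t)}.
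\]
Let $\eta\in(0,1/2)$ be an absolute constant, to be chosen in the first case below.

\smallskip
\noindent{\sc Case $\alpha_{j_0}>1-\eta$ for some $j_0$.} We show that the two tilts are then nearly uncorrelated on the exponential scale. The assumption gives $\eee^\theta F_{j_0}(s)+\bF_{j_0}(t)\le2\eta\delta_{j_0}$ and $F_{j_0}(t)\ge\delta_{j_0}\ge\alpha_{j_0}\ge1/2$. Also $\delta_{j_0}\le\bF_{j_0}(s)$. By (A2), these inequalities propagate in the order of the system:
\begin{align}
&\bF_j(t)\le2\eta\bF_j(s)\quad\text{and}\quad F_j(t)\ge1/2&&\text{for $j$ up to $j_0$},\label{left}\\
&q_j\le\eee^\theta F_j(s)\le2\eta F_j(t)&&\text{for $j$ after $j_0$}.\label{right}
\end{align}
Put $R_j:=\vartheta^2q_j\bF_j(s)$ and $R_j':=(\vartheta')^2q_j'\bF_j(t)$. Then
\[
\frac{\gamma_j^2}{R_jR_j'}=\frac{q_j}{F_j(t)}\cdot\frac{q_j'}{F_j(t)}\cdot\frac{\bF_j(t)}{\bF_j(s)}.
\]
Under \eqref{left} this is at most $8\eta$. Under \eqref{right} it is at most $2\eta\eee^{\theta'}$, which is at most $8\eta$ if $\theta'\le1$. If \eqref{right} holds and $\theta'>1$, then $\vartheta'>1/2$, and
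\[
\gamma_j=\frac{\vartheta}{\vartheta'}\cdot\frac{q_j}{F_j(t)}\,R_j'\le4\eta R_j'.
\]
In all situations $\gamma_j\le4\eta^{1/2}(R_j+R_j')$. By Lemma \ref{one}(b), $\sum_j\gamma_j\le C\eta^{1/2}L$. Choose $\eta$ so that this is at most $L/2$. Then \eqref{key} gives $\P(A\cap A')\le4\eee^{-3L/2}$.

\smallskip
\noindent{\sc Case $\alpha_j\le1-\eta$ for all $j$.} We show that $A$ and $A'$ push $\Delta$ in opposite directions. If $d\le Cm^{1/2}$, then $d/m$ is bounded and the claim is trivial. We may therefore assume, by Lemma \ref{one}(c), that
\[
\P(A'\cap\{\Delta<d/2\})\le\P\{N(s)\ge k+d/2\}\le\eee^{-L}/2.
\]
Then $\E(\Delta|A')\ge d/4$. By (M2) and Lemma \ref{compare},
\[
B:=\sum_j\beta_j=\widehat\E'\Delta\ge d/8.
\]
A direct computation gives
\[
\frac{\beta_j(1-\alpha_j)}{\alpha_j(1-\beta_j)}=\frac{\eee^\theta F_j(s)+\bF_j(t)}{F_j(s)+\eee^{-\theta'}\bF_j(t)}\ge\eee^{\min(\theta,\theta')}.
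\]
With $\vartheta_*:=\min(\vartheta,\vartheta')$, it follows that
\[
\beta_j-\alpha_j=\beta_j(1-\alpha_j)-\alpha_j(1-\beta_j)\ge\vartheta_*\beta_j(1-\alpha_j)\ge\eta\vartheta_*\beta_j.
\]
Hence $\widehat\E\Delta\le(1-\eta\vartheta_*)B$. Put $x:=(1-\eta\vartheta_*/2)B$. By (M1), (M2), Lemma \ref{compare} and (F1),
\begin{align*}
\P(A\cap A')&\le\P(A\cap\{\Delta\ge x\})+\P(A'\cap\{\Delta<x\})\\
&\le2\eee^{-L}\big(\widehat\P\{\Delta\ge x\}+\widehat\P'\{\Delta<x\}\big)\le4\eee^{-L}\eee^{-c\vartheta_*^2B}.
\end{align*}
Finally, $m_L(k')\le m+1+d/L$ by \eqref{lip}. So Lemma \ref{one}(b) yields
\[
\vartheta_*^2B\ge\frac{cd}{m+d/L}\ge c\min(d/m,L).\qedhere
\]
\end{proof}

\subsection{Results about $K_t(l)$}

We return to the original time scale and take $N(t)=K_t(l)$. Let $F$ and $f$ be the distribution function and the density of the gamma law with shape $l$, so that $F_j(t)=F(p_jt)$.

\begin{lemma}\label{clock}
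For $t>0$,
\begin{gather}
a(t)\le tb'(t)\le2la(t)-ta'(t),\label{diff}\\
t\,b'(t)^2\le a(t)\sum_jp_j(l+p_jt)f(p_jt).\label{cs}
\end{gather}
For large $t$,
\begin{equation}\label{tau}
tb'(t)\le C(1+a(t))\log t,\qquad\log(1+a(t))\le\tau(t)\le C\log t.
\end{equation}
If $a$ is bounded away from $0$ near $\infty$, then $\log\tau(t)\sim\log\log t$.
\end{lemma}
\begin{proof}
Let $\nu$ be a Poisson variable of mean $x$. Then $xf(x)=l\,\P\{\nu=l\}\le lF(x)$, and
\[
xf(x)=\Cov(\nu,\ind_{\{\nu\ge l\}})=F(x)\bF(x)\big(\E(\nu|\nu\ge l)-\E(\nu|\nu<l)\big).
\]
Since $\E(\nu|\nu\ge l)=x+xf(x)/F(x)\le x+l$, we obtain
\begin{equation}\label{gam}
F(x)\bF(x)\le xf(x)\le(l+x)F(x)\bF(x).
\end{equation}
Put $x_j:=p_jt$. Then $tb'(t)=\sum_jx_jf(x_j)\ge a(t)$, and
\[
tb'(t)+ta'(t)=2\sum_jx_jf(x_j)\bF(x_j)\le2la(t).
\]
This is \eqref{diff}. Inequality \eqref{cs} follows from the Cauchy--Schwarz inequality and \eqref{gam}.

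For the first bound in \eqref{tau}, apply \eqref{gam} to the terms with $x_j\le3\log t$. The other terms contribute at most $t\sup_{x>3\log t}f(x)=o(1)$. Next, $\tau\ge\log(1+b)\ge\log(1+a)$. By \eqref{diff}, $\tau'(t)\le2l/t-(\log(1+a(t)))'$, whence $\tau(t)\le C\log t$. If $a\ge c$ eventually, then \eqref{diff} also gives $\tau'(t)\ge c/t$ eventually.
\end{proof}

The next lemma will be used for de-Poissonization. Put $\lambda(t):=\log\log t$ and
\[
\kappa(t):=\Big(t^{-1}+\sum_{j:\,p_j\le t^{-1/2}}p_j\Big)^{1/2},\qquad\chi(t):=\kappa(t)\lambda(t)^{1/2}\,\ind_{\{a(t)>t^{1/4}\}}.
\]
Note that $\kappa(t)\to0$ for every $(p_j)$, and that $\chi$ is bounded under \eqref{tail}.

\begin{lemma}\label{sens}
For large $t$, all $k$, and all $u$ with $|u-t|\le t^{3/5}$,
\[
G_u^\pm(k)\le\exp\big(C\chi(t)|u-t|t^{-1/2}\big)\big(G_t^\pm(k)+(\log t)^{-5}\big).
\]
\end{lemma}
\begin{proof}
By \eqref{tau}, $|\tau(u)-\tau(t)|\le t^{-1/3}$. Since $|a'|\le b'$, it follows that
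\[
1+a(u)=(1+a(t))(1+O(t^{-1/3})),\qquad|b(u)-b(t)|\le2(1+a(t))t^{-1/3}.
\]
If $a(t)\le t^{1/4}$, then $|G_u^\pm(k)-G_t^\pm(k)|\le|b(u)-b(t)|\le4t^{-1/12}$, and the claim follows.

Let $a(t)>t^{1/4}$. The function $(l+x)f(x)$ is bounded and is $O(x^{-2})$. So \eqref{cs} gives
\[
|b(u)-b(t)|\le x\,a(t)^{1/2},\qquad x:=C\kappa(t)|u-t|t^{-1/2}.
\]
Put $z:=\pm(k-b(t))a(t)^{-1/2}$. The Berry--Esseen theorem and the relation $a(u)/a(t)=1+O(t^{-1/3})$ yield
\[
G_u^\pm(k)\le\Psi(z-x)+Ct^{-1/8},\qquad\Psi(z)\le G_t^\pm(k)+Ct^{-1/8}.
\]
Put $z_0:=4\lambda(t)^{1/2}$. The normal hazard rate is at most $5\lambda(t)^{1/2}$ on $(-\infty,z_0]$, and $\Psi(z_0)\le(\log t)^{-8}$. Considering $z\le z_0$ and $z>z_0$ separately, we obtain
\[
\Psi(z-x)\le\exp\big(5x\lambda(t)^{1/2}\big)\big(\Psi(z)+(\log t)^{-8}\big).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main}}\label{sec:main}

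The integrand of $I(\varepsilon)$ is at most $1$, and it is at least $\varepsilon/(1+a)$. If $\varepsilon$ does not tend to $0$, then both $I(\varepsilon)$ and $I(\min(\varepsilon,1/\tau))$ are infinite, and it suffices to treat the smaller function. So assume that $\varepsilon(t)\to0$.

We work in the direct system for the sign $+$ and in the mirror system for the sign $-$. For integers $i\ge L_0$, put
\[
J_i:=\{t:\eee^{-i-1}<\varepsilon(|t|)\le\eee^{-i}\},\qquad W_i:=\int_{J_i}w_i(u)\,\dd u,
\]
where $t$ runs over the times of the system. The $J_i$ are disjoint bounded intervals, possibly empty, and they cover all times of large modulus. Clearly,
\[
I(\varepsilon)<\infty\quad\Longleftrightarrow\quad\sum_i\eee^{-i}W_i<\infty.
\]
By Lemma \ref{elem}(b), moving the endpoints of $J_i$ by $O(i)$ in the metric $\dist$ changes $W_i$ by $O(i^2)$. Such changes do not affect the convergence of the series.

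\smallskip
\noindent{\sc The case $I(\varepsilon)<\infty$.} Suppose that $t\in J_i$, that $|t|$ is so large that $N(t)\ne0$, and that the upper tail probability at $N(t)$ is at most $\varepsilon(|t|)$. Let $k$ be the smallest integer with $\P\{N(t)\ge k\}\le\eee^{-i}$. Then $k\le N(t)$ and $t\le t(k,i)$, so that $A(k,i)$ occurs. By (F1) and (F2),
\[
0<k-t\le(2a(t)i)^{1/2}+i+1.
\]
By Lemma \ref{elem}(a), the level $k$ lies within distance $Ci$ of $J_i$.

Cover all the levels within this distance by consecutive blocks, with $L=i$. By Lemma \ref{elem}(b), at most $C(W_i+i^2)$ blocks are needed. By Proposition \ref{max}, the probability that $A(k,i)$ occurs for one of these levels is at most $C\eee^{-i}(W_i+i^2)$. This is summable in $i$, and the Borel--Cantelli lemma applies.

\smallskip
\noindent{\sc The case $I(\varepsilon)=\infty$.} For each $i$ put $L:=i+1$. Let $J_i^\circ$ consist of the points of $J_i$ whose distance from both endpoints exceeds $C_0L$. By Lemma \ref{one}(a), we can choose the absolute constant $C_0$ so that, for each level $k\in J_i^\circ$, the time $t(k,L)$ lies in $J_i$ at distance at least $4L$ from both endpoints.

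Starting from the smallest level in $J_i^\circ$, iterate the map $k\mapsto k+m_L(k)$. Let $\mathcal L_i$ be the set of the resulting levels which belong to $J_i^\circ$. By Lemma \ref{elem}(b), $\#\mathcal L_i\ge cW_i-Ci^2$. Enumerate the events $A(k,i+1)$, $k\in\mathcal L_i$, $i\ge L_0$, as $A_r=\{N(t_r)\ge k_r\}$, $r\in\N$. Then
\begin{equation}\label{events}
|t_r|\to\infty,\qquad\eee^{-1}\varepsilon(|t_r|)\le\P(A_r)\le\varepsilon(|t_r|),\qquad\sum_r\P(A_r)=\infty.
\end{equation}

Proposition \ref{pairs}(a) applies to any two events with different $i$. It also applies to two events with the same $i$ whose times are at distance at least $8L$.

It remains to consider, for a fixed $k\in\mathcal L_i$, those $k'>k$ in $\mathcal L_i$ whose times are closer than $8L$ to $t(k,L)$. They satisfy $\dist(k,k')\le CL$, so by Lemma \ref{elem}(b) there are at most $CL^2$ of them. If $k'$ is the $n$th successor of $k$ in $\mathcal L_i$, then
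\[
\frac{k'-k}{m_L(k)}\ge c\min(n,L).
\]
Indeed, this is clear if $k'-k>(L+a(k))/2$. Otherwise $w_L\le2/m_L(k)$ on $[k,k']$ by \eqref{lip}, while $\int_k^{k'}w_L(u)\dd u\ge cn$. By Proposition \ref{pairs}(b), the sum of $\P(A(k,L)\cap A(k',L))$ over these $k'$ is at most
\[
C\eee^{-L}\Big(\sum_{n\ge1}\eee^{-cn}+L^2\eee^{-cL}\Big)\le C\eee^{-L}.
\]
Altogether, for large $n$,
\begin{equation}\label{second}
\sum_{r,r'\le n}\P(A_r\cap A_{r'})\le C\Big(\sum_{r\le n}\P(A_r)\Big)^2.
\end{equation}
By the Kochen--Stone lemma \cite{KS}, \eqref{events} and \eqref{second} imply $\P(\limsup A_r)>0$. Changing finitely many $T_j$ does not change $N(t)$ for large $|t|$. Hence $\limsup A_r$ is a tail event, and it has probability $1$. On $A_r$, the upper tail probability at $N(t_r)$ is at most $\P(A_r)\le\varepsilon(|t_r|)$. This proves the theorem. \qed

\subsection{Proof of Corollary \ref{gen}}

(a) For $L\ge1$ we have $1/(1+a)\le L/(L+a)\le L/(1+a)$. Hence, if $\varepsilon=\tau^{-\gamma}$ eventually, then $I(\varepsilon)$ is finite for $\gamma>1$ and infinite for $\gamma=1$. Apply Theorem \ref{main}.

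(b) By (F3), for each $\gamma>0$,
\[
-\log\P\{\pm(N(t)-b(t))\ge\gamma(2a(t)\log\tau(t))^{1/2}\}\sim\gamma^2\log\tau(t).
\]
The claim follows from (a) and the monotonicity of $G_t^\pm$.

(c) If $\varphi$ is bounded, then the integral diverges and (b) gives the claim. So let $\varphi\to\infty$. Replace $\varphi$ by $\min(\varphi,2(\log\tau)^{1/2})$ for large times. This does not affect the convergence of the integral, and by (b) it does not affect the probability. Now $\varphi^3=O(a^{1/2})$. Put $\varepsilon_0:=\varphi^{-1}\eee^{-\varphi^2/2}$. By (F3), for large $t$,
\[
\{P^\pm(t)\le c\varepsilon_0(t)\}\subseteq\{\pm(N(t)-b(t))>\varphi(t)a(t)^{1/2}\}\subseteq\{P^\pm(t)\le C\varepsilon_0(t)\}.
\]
Since $\log(1/\varepsilon_0)\sim\varphi^2/2=o(a)$, the integrands of $I(c\varepsilon_0)$ and $I(C\varepsilon_0)$ are eventually comparable to $\varphi\eee^{-\varphi^2/2}/a$. Apply Theorem \ref{main}. \qed

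\subsection{Proof of Theorem \ref{det}}

\noindent{\sc Proof of (a).} Put $n:=\pi(t)$, so that $K_t(l)=\cK_n(l)$. Every $n$ arises in this way. By the law of the iterated logarithm for $\pi$, a.s.\ $|n-t|\le2(t\lambda(t))^{1/2}$ for large $t$. In particular, $\tau(n)-\tau(t)\to0$ by \eqref{tau}.

If $a(t)>t^{1/4}$, then $\tau(t)\ge(\log t)/4$ by \eqref{tau}. Since $\kappa\to0$, it follows that $\chi(t)\lambda(t)^{1/2}=o(\log\tau(t))$. Also, $(\log t)^{-5}\le C\tau(t)^{-5}$. Applying Lemma \ref{sens} at $t$ and at $n$, we obtain a.s.
\[
\cP_n^\pm\le\tau(t)^{o(1)}\big(P^\pm(t)+\tau(t)^{-5}\big),\qquad P^\pm(t)\le\tau(t)^{o(1)}\big(\cP_n^\pm+\tau(t)^{-5}\big).
\]
So (a) follows from Corollary \ref{gen}(a).

\smallskip
\noindent{\sc Proof of (b).} Put $E_t^\pm:=\{\pm(\pi(t)-\lfloor t\rfloor)\ge0\}$. These events are independent of the sequence $(\cK_n(l))$, and $\P(E_t^\pm)\ge1/3$ for large $t$.

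Let $I(\varepsilon)<\infty$. Suppose that, with positive probability, $\cP_n^\pm\le\varepsilon(n)$ for infinitely many $n$. Condition on such a realization of $(\cK_n(l))$. By Fatou's lemma, with conditional probability at least $1/3$ the event $E_n^\pm$ occurs for infinitely many of these $n$. For those $n$ we have $P^\pm(n)\le\cP_n^\pm\le\varepsilon(n)$. This contradicts Theorem \ref{main}.

Now let $I(\varepsilon)=\infty$ and assume \eqref{tail}, so that $\chi$ is bounded. By (a), we may assume that $\varepsilon\to0$, and we may replace $\varepsilon$ by $\max(\varepsilon,(2+\tau)^{-2})$. Then $\varepsilon(t)\ge c(\log t)^{-2}$ for large $t$.

Fix a small $\delta>0$ and apply the construction of Section \ref{sec:main} to $\delta\varepsilon$. In the original time scale it produces events
\[
A_r=\{\pm(K_{t_r}(l)-k_r)\ge0\}
\]
which satisfy \eqref{events}, with $\delta\varepsilon$ in place of $\varepsilon$, and \eqref{second}. In particular, $(\log t_r)^{-5}=o(\P(A_r))$. Put
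\[
n_r:=\lfloor t_r\rfloor,\qquad B_r:=\{\pm(\cK_{n_r}(l)-k_r)\ge0\}.
\]
On $B_r$, for large $r$, Lemma \ref{sens} gives $\cP^\pm_{n_r}\le C\P(A_r)\le C\delta\varepsilon(n_r)$, with $C$ independent of $\delta$. We choose $\delta\le1/C$. It then suffices to prove that $\P(\limsup B_r)=1$.

We have $B_r\cap E^\pm_{t_r}\subseteq A_r$. The events $E^\pm_{t_r}$ are positively correlated, by Harris' inequality for the increments of $\pi$. Hence, after discarding finitely many indices,
\begin{equation}\label{up}
\P(B_r\cap B_{r'})\le9\,\P(A_r\cap A_{r'}).
\end{equation}

We next show that
\begin{equation}\label{low}
\P(B_r)\ge c\,\P(A_r)\quad\text{for large }r.
\end{equation}
Write $n=n_r$ and $k=k_r$, and put $H(m):=\P\{\pm(\cK_m(l)-k)\ge0\}$. Then $G_u^\pm(k)=\E H(\pi(u))$ for $u>0$, and $H(m)\le3G_m^\pm(k)$ for large $m$. Take $u:=n\mp y_0n^{1/2}$, where $y_0$ is a constant, and put $Y:=|\pi(u)-u|u^{-1/2}$. By monotonicity, $H(\pi(u))\le H(n)$ on $\{Y<y_0/2\}$ for large $n$. Lemma \ref{sens}, applied at $u$, yields
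\[
G_u^\pm(k)\le H(n)+3\,\E\big(\eee^{CY}\ind_{\{Y\ge y_0/2\}}\big)\big(G_u^\pm(k)+(\log u)^{-5}\big)+\P\{Y>u^{1/10}\}.
\]
Each exponential moment of $Y$ is bounded uniformly in $u\ge1$. So we can fix $y_0$ such that the expectation is at most $1/6$, and the last probability is $o((\log u)^{-5})$. Thus $G_u^\pm(k)\le2H(n)+2(\log u)^{-5}$. Another application of Lemma \ref{sens} gives
\[
\P(A_r)\le C\big(G_u^\pm(k)+(\log u)^{-5}\big)\le C\,\P(B_r)+o(\P(A_r)),
\]
which proves \eqref{low}.

By \eqref{second}, \eqref{up}, \eqref{low} and the Kochen--Stone lemma, $\P(\limsup B_r)>0$. This event is invariant under finite permutations of the balls. By the Hewitt--Savage law, its probability is $1$. \qed

\subsection{Proof of Corollary \ref{karlin} and of relations \eqref{geom}}\label{sec:cor}

Under the hypotheses of Corollary \ref{karlin}, Lemma \ref{clock} gives $\log\tau(t)\sim\log\log t$. So parts (b) and (c) of Corollary \ref{gen} apply to $K_t(l)$. Their derivation carries over unchanged to $\cK_n(l)$, with Theorem \ref{det} in place of Theorem \ref{main} and Corollary \ref{gen}(a).

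It remains to replace $\dd b/a$ by $\dd t/t$ in the integral. The function $\psi:=\varphi\eee^{-\varphi^2/2}$ is nonincreasing. Choose $t_0$ with $a\ge1$ on $[t_0,\infty)$. By \eqref{diff},
\[
\int_{t_0}^T\psi\,\frac{\dd t}t\le\int_{t_0}^T\psi\,\frac{\dd b}a\le2l\int_{t_0}^T\psi\,\frac{\dd t}t-\int_{t_0}^T\psi\,\dd\log a.
\]
Integration by parts shows that $-\int_{t_0}^T\psi\,\dd\log a\le\psi(t_0)\log a(t_0)$. So the two integrals converge or diverge together, and Corollary \ref{karlin} follows.

We turn to \eqref{geom}. Here $l=1$, $\rho:=\rho(t)=\log_{1/q}t+O(1)$, and $q^i\le tp_{\rho+i}<q^{i-1}$ for $i>-\rho$. The variance is bounded away from $0$ for large $t$, so $\log\tau(t)\sim\log\log t$. Let $x\in\N$.

The event $\{K_t(1)\ge\rho+x\}$ requires at least $x$ occupied boxes with indices above $\rho$. It occurs if the boxes $1,\ldots,\rho+x$ are all occupied. Therefore
\[
c\,2^{-x}q^{x(x+1)/2}\le G_t^+(\rho+x)\le\sum_{0\le i_1<\ldots<i_x}q^{i_1+\ldots+i_x}\le Cq^{x(x-1)/2}.
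\]
For $x\le\rho$, the event $\{K_t(1)\le\rho-x\}$ requires an empty box among the first $\rho-x+1$. It occurs if all the boxes with indices above $\rho-x$ are empty. Therefore
\[
\exp(-Cq^{-x})\le G_t^-(\rho-x)\le C\exp(-q^{1-x}).
\]
Substituting these bounds in Theorem \ref{det}(a) gives \eqref{geom}. \qed

\subsection{Proof of Theorem \ref{exact}}

Put $g(x):=x^l\eee^{-x}/l!\le1/\eee$. Then $b^*(t)=\sum_jg(p_jt)$ and $(1-1/\eee)b^*\le a^*\le b^*$. Recall that $K_t^*(l)=K_t(l)-K_t(l+1)$, and put $h(t):=\E K_t(l)+\E K_t(l+1)$. Differentiation gives
\begin{equation}\label{h}
th'(t)=\sum_j(l+p_jt)g(p_jt)=2lb^*(t)-t(b^*)'(t),\qquad|(b^*)'|\le h',\qquad|(a^*)'|\le h'.
\end{equation}
Write $X(t):=K_t^*(l)-b^*(t)$ and fix $\delta\in(0,1/10)$. The constants $C$ below do not depend on $\delta$.

\smallskip
\noindent{\sc Upper bound.} Put $\sigma(t):=\int_1^th'(u)/b^*(u)\,\dd u$. By \eqref{h}, $l\log t\le\sigma(t)\le2l\log t+C$ for large $t$. Define $t_r$ by $\sigma(t_r)=\delta r$, and put $a_r:=a^*(t_r)$. Then $\log\log t_r\sim\log r$, and so $a_r/\log r\to\infty$.

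On $[t_r,t_{r+1}]$ the function $b^*$ changes by a factor of at most $\eee^\delta$. Hence $h(t_{r+1})-h(t_r)\le5\delta a_r$, and $|a^*-a_r|\le5\delta a_r$ on this interval. We apply (F1) to $X(t_r)$, and Lemma \ref{osc} to $K_t(l)$ and $K_t(l+1)$. By the Borel--Cantelli lemma, a.s.\ for large $r$,
\[
|X(t_r)|\le(1+\delta)(2a_r\log r)^{1/2},\qquad\sup_{t_r\le t\le t_{r+1}}|X(t)-X(t_r)|\le C(\delta a_r\log r)^{1/2}.
\]
Letting $\delta\to0$ along a sequence proves the upper bound for both signs.

\smallskip
\noindent{\sc Lower bound.} Now take $t_r:=\delta^{-r}$ and $a_r:=a^*(t_r)$. Again $\log\log t_r\sim\log r$. Let $\mathcal F_r$ be generated by the arrivals, with their boxes, up to time $t_r$. Given $\mathcal F_{r-1}$, the variable $K^*_{t_r}(l)$ is a sum of independent indicators. Their parameters $\xi_{r,j}$, $j\in\N$, are themselves independent, with means $g(p_jt_r)$.

For a Poisson process $\Pi$ and $s<t$, expansion in Charlier polynomials gives the standard inequality
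\[
\Var\E\big(\phi(\Pi(t))\,|\,\Pi(s)\big)\le(s/t)\Var\phi(\Pi(t)).
\]
Applied to each box, it yields $\sum_j\Var\xi_{r,j}\le\delta a_r$. Thus the conditional mean $\mu_r:=\sum_j\xi_{r,j}$ has mean $b^*(t_r)$ and variance at most $\delta a_r$. The conditional variance $v_r:=\sum_j\xi_{r,j}(1-\xi_{r,j})$ has mean in $[(1-\delta)a_r,a_r]$ and variance at most $a_r$. By (F1) and the Borel--Cantelli lemma, a.s.\ for large $r$,
\[
|\mu_r-b^*(t_r)|\le C(\delta a_r\log r)^{1/2},\qquad v_r\ge(1-2\delta)a_r.
\]
By (F3), a.s.\ for large $r$,
\[
\P\big\{\pm(K^*_{t_r}(l)-\mu_r)\ge(1-\delta)(2v_r\log r)^{1/2}\,\big|\,\mathcal F_{r-1}\big\}\ge1/r.
\]
By L\'evy's conditional Borel--Cantelli lemma, these events occur infinitely often a.s. Letting $\delta\to0$ proves the lower bound.

\smallskip
\noindent{\sc De-Poissonization.} The function $(l+x)^2g(x)/x$ is bounded and vanishes at $\infty$. By \eqref{h}, the Cauchy--Schwarz inequality and dominated convergence,
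\[
t\,h'(t)^2\le b^*(t)\sum_jp_j\frac{(l+p_jt)^2g(p_jt)}{p_jt}=o(b^*(t)).
\]
In particular, the derivative of $(b^*)^{1/2}$ is $o(t^{-1/2})$. Put $n:=\pi(t)$, so that a.s.\ $|n-t|=O((t\lambda(t))^{1/2})$. Since $\lambda=o(b^*)$, we get $b^*(u)\sim b^*(t)$ uniformly in $u$ between $t$ and $n$. Therefore
\[
|h(n)-h(t)|=o\big((b^*(t)\lambda(t))^{1/2}\big).
\]
By \eqref{h}, $b^*(n)-b^*(t)=o((a^*(t)\lambda(t))^{1/2})$ and $a^*(n)\sim a^*(t)$. As $K_t^*(l)=\cK_n^*(l)$, the upper limits in the two versions coincide. \qed

\end{document}
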